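# Geodesic Focusing and Longest Proper Time in a Charged 2D Stringy Black Hole Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every timelike geodesic of the maximally extended charged two-dimensional stringy black hole, we locate the first conjugate point and determine exactly how long the geodesic remains the longest worldline from its starting event. All energies and all nonzero charges are covered, including the extremal case and the naked singularity. Focusing occurs for every nonzero charge, but never within the exterior of a black hole. If a light ray from the starting event reaches the singularity, the geodesic is longest precisely until it meets the reflection of such a ray. Beyond that point there are worldlines of arbitrarily large proper time. For an event in the white hole region, the cut locus is instead a segment of constant Killing time inside the black hole. The same theorems hold for radial geodesics of the Reissner–Nordström spacetime in every dimension.

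## I. Introduction

Two-dimensional string theory has black hole solutions [1,2] for which many questions can be answered exactly. The charged solution of McGuigan, Nappi and Yost [3] is of special interest, since it has the two horizons and the timelike singularity of the Reissner–Nordström (RN) geometry.

There are two basic questions about free fall from a given event. The local one asks where neighbouring geodesics come together again, which happens at a *conjugate point*. The global one asks how long a geodesic remains the longest of all worldlines with its endpoints. This ends at its *cut point*. The deviation equation gives only an upper bound for the cut point, because competing worldlines need not be close to the geodesic.

Geodesic deviation in the uncharged stringy black hole was solved in [4], and geodesic flows in stringy backgrounds were studied in [5]. Uniyal, Nandan and Purohit [6] solved the geodesic and deviation equations of the charged black hole for unit energy. They concluded that focusing is possible in the extremal and naked cases and disappears when mass dominates charge. The same conclusion was drawn from the Raychaudhuri equation in [7].

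For the four-dimensional RN black hole, Sokołowski and Golda [8,9] found the radial Jacobi fields and showed that radial geodesics are longest outside the event horizon. They did not treat the extended spacetime. Radial deviation was followed down to the inner turning point in [10]. It is also known that some pairs of events in RN are at infinite Lorentzian distance [11]. To our knowledge, the cut points in the extension have not been determined for either metric.

We answer both questions for all timelike geodesics. Theorem 1 locates the conjugate points and shows that focusing persists for arbitrarily small nonzero charge. Theorem 2, our main result, gives the cut point of every timelike geodesic. Its proof rests on an inequality: light reflected by the singularity reaches the geodesic before its neighbours refocus. Such reflected rays are familiar in holography [12,13], where they govern singularities of correlators.

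Section II describes the spacetime and its extension. Section III solves the geodesic equations, and Section IV treats deviation and focusing. Section V determines the cut points, and Section VI gives our conclusions.

## II. The Model and Spacetime

The solution of [3], in the notation of [6], is

$$
ds^2=-g\,dt^2+\frac{dr^2}{g},\qquad 
g=1-\frac{M}{\lambda}e^{-2\lambda r}+\frac{Q^2}{4\lambda^2}e^{-4\lambda r}, \tag{2.1}
$$

with $M,Q,\lambda>0$. Put

$$
w=\frac{Q^2}{2\lambda M}e^{-2\lambda r}-1,\qquad k=1-\frac{Q^2}{M^2}. \tag{2.2}
$$

We measure proper time in units of $Q/(2\lambda M)$, $t$ in units of $Q^2/(2\lambda M^2)$, and $r$ in units of $1/(2\lambda)$. The line element keeps its form, now with

$$
g=w^2-k,\qquad dr=-h(w)\,dw,\qquad h(w)=(1+w)^{-\beta}, \tag{2.3}
$$

and $\beta=1$. Infinity is at $w=-1$ and the singularity is at $w=\infty$.

The RN metric in $n+3\ge4$ dimensions has $g=1-2M/r^n+Q^2/r^{2n}$. The substitution $1+w=Q^2/(Mr^n)$ and constant rescalings bring its $(t,r)$ part to (2.3), with $\beta=1+1/n$. The stringy metric is thus its $n\to\infty$ limit (compare [14]).

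The proofs use only that $h$ is smooth and positive on $(-1,\infty)$, with

$$
h'<0<h'',\qquad \Big(\frac{wh'}{h}\Big)'<0,\qquad \int_{-1}^0h\,dw=\infty. \tag{2.4}
$$

These conditions hold for every $\beta\ge1$. **Both theorems are proved for every $k<1$ and every $h$ satisfying (2.4).** Primes on $h$ denote $w$-derivatives, and primes on $g$ denote $r$-derivatives.

### A. The maximal extension

Let $\mathcal M$ be the usual simply connected extension [15], and let $\xi=\partial_t$ be its Killing field. It is made of the following blocks.

- For $k>0$ there are exteriors $I$ with $w<-\sqrt k$, black hole and white hole regions $B$ and $W$ with $|w|<\sqrt k$, and cores $C$ with $w>\sqrt k$.
- For $k=0$ the regions $B$ and $W$ are absent.
- For $k<0$ there is a single static block, which we call $C$.

In a core define

$$
z(w)=\int_w^\infty\frac{h(w')\,dw'}{w'^2-k},\qquad v=t+z,\qquad u=t-z. \tag{2.5}
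$$

The singularity is at $z=0$. The *ingoing chart* $(v,r)$ covers consecutive blocks $I,B,C$, and the *outgoing chart* $(u,r)$ covers $C,W,I$. In the conformal diagram we draw this singularity on the left and these exteriors on the right.

When $k>0$ and $p$ lies in $B$ or $W$, the reflection of $t$ about $t(p)$ extends to an isometry of $\mathcal M$ that exchanges left and right. Its fixed curve is a timelike geodesic, which we call the *axis* of $p$.

Let $U,V$ be future-increasing null coordinates on $\mathcal M$, with $U$ constant on right-moving rays. Then $\mathcal M$ is a region of the plane whose left and right boundaries are nowhere spacelike. For $q$ in the timelike future of $p$, put

$$
\mathcal R(p,q)=[U_p,U_q]\times[V_p,V_q].
$$

This rectangle lies in $\mathcal M$ exactly when its left corner $(U_q,V_p)$ and its right corner $(U_p,V_q)$ do. It is then the compact causal diamond $J^+(p)\cap J^-(q)$. We write $\mathcal D(p)$ for the open set of such points $q$.

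### B. Lorentzian distance

The distance $d(p,q)$ is the supremum of the proper times of causal curves from $p$ to $q$. A curve that attains it is called *maximal*. We use three standard facts [11,16].

1. The function $d$ is lower semicontinuous and obeys the reverse triangle inequality.
2. In a strongly causal spacetime, timelike related events with a compact causal diamond are joined by a maximal geodesic.
3. A maximal curve between timelike related events is an unbroken timelike geodesic. Its subarcs are maximal, and no interior point is conjugate to its initial point.

The second fact applies to $\mathcal M$, since $U+V$ is a time function.

## III. Timelike Geodesics and the Effective Potential

### A. Structure of the orbits

Let $\gamma$ be a future-directed timelike geodesic with proper time $\tau$ and energy $E=-\langle\xi,\dot\gamma\rangle$. Its energy in the units of (2.1) is $ME/Q$. The equations of motion are

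$$
\dot t=\frac Eg,\qquad \dot r^2=A^2-w^2,\qquad \ddot r=\frac{w}{h(w)},\qquad A=\sqrt{E^2+k}. \tag{3.1}
$$

The pair $(w,\dot r)$ therefore moves on a circle. As with the true anomaly of a Kepler orbit, we introduce a phase $\varphi$ by

$$
w=A\cos\varphi,\qquad \dot r=A\sin\varphi,\qquad d\tau=h(A\cos\varphi)\,d\varphi. \tag{3.2}
$$

Inner turning points have $w=A$, and outer ones have $w=-A$.

For $A<1$ the orbit is bound and $\varphi$ takes all real values. For $A\ge1$ it is unbound, with $|\varphi|<\varphi_\infty=\arccos(-1/A)$. By (2.4), every timelike geodesic is complete. The value $A=0$ occurs only for $k<0$, and describes a particle at rest at $w=0$.

Negative energies occur only for $k>0$, and reflection reduces them to positive ones. For $E>0$ and $k\ge0$, put $\alpha=\arccos(\sqrt k/A)\in(0,\pi/2]$. The geodesic passes through the blocks as follows, as far as its range of $\varphi$ allows.

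| Block | Range of $\varphi$ |
|---|---|
| $I$ | $(-\pi-\alpha,\,-\pi+\alpha)$ |
| $B$ | $(-\pi+\alpha,\,-\alpha)$ |
| $C$ | $(-\alpha,\,\alpha)$ |
| $W$ | $(\alpha,\,\pi-\alpha)$ |
| next $I$ | $(\pi-\alpha,\,\pi+\alpha)$ |

The geodesics with $E=0$ are the axes. They pass between $B$ and $W$ through the bifurcation points, and correspond to $\alpha=0$.

For $E>0$ we have

$$
\frac{dv}{d\varphi}=\frac{h}{E-A\sin\varphi},\qquad 
\frac{du}{d\varphi}=\frac{h}{E+A\sin\varphi}. \tag{3.3}
$$

When $k\ge0$, $v$ increases from $-\infty$ to $\infty$ on $(-\pi-\alpha,\alpha)$, and $u$ does so on $(-\alpha,\pi+\alpha)$. For unbound orbits these intervals are cut off at $\pm\varphi_\infty$. When $k<0$, both functions increase from $-\infty$ to $\infty$ along the whole geodesic.

### B. Analytic solutions for the stringy metric

For $\beta=1$ the variable $y=1/(1+w)$ satisfies

$$
\dot r=\dot y/y,\qquad \ddot y=(A^2-1)y+1 .
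$$

Put $\omega=|1-A^2|^{1/2}$ and take $\tau=0$ at an inner turning point. Then

$$
y=\begin{cases}(1-A\cos\omega\tau)/\omega^2,&A<1,\\ (1+\tau^2)/2,&A=1,\\ (A\cosh\omega\tau-1)/\omega^2,&A>1.\end{cases} \tag{3.4}
$$

The middle line is the unit-energy solution of [6].

## IV. Geodesic Deviation and Focusing

Let $\eta$ be the normal component of a Jacobi field. As derived in the Appendix, a variation that changes the energy by $\delta E$ satisfies

$$
\ddot\eta+\tfrac12g''\eta=0,\qquad \dot r\,\dot\eta-\ddot r\,\eta=\delta E. \tag{4.1}
$$

Assume $A>0$. One solution is $\dot r$, and a second is $\dot rF$, where $\dot F=1/\dot r^2$.

To continue $F$ through a turning point, let $\varepsilon=\pm A$ be the value of $w$ there, and let $f$ be the phase measured from it. Define

$$
N(f;\varepsilon)=-\cot f+\int_0^f\left[\frac{h(\varepsilon\cos\psi)}{h(\varepsilon)}-1\right]\frac{d\psi}{\sin^2\psi},
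\qquad F=\frac{h(\varepsilon)}{A^2}N(f;\varepsilon). \tag{4.2}
$$

The integrand is regular at $\psi=0$. Hence $\dot rF$ is smooth, even in $f$, and nonzero at the turning point.

The function $N$ has two monotonicity properties. The first is

$$
\partial_fN=\frac{h(\varepsilon\cos f)}{h(\varepsilon)\sin^2f}>0. \tag{4.3}
$$

Thus $N$ increases from $-\infty$ to $+\infty$ on $0<f<\pi$. For an unbound orbit it does so on $0<f<\varphi_\infty$, by the last condition in (2.4).

For the second, put $L=wh'/h$. For $0<\psi<\pi$, condition (2.4) gives

$$
\partial_\varepsilon\ln\frac{h(\varepsilon\cos\psi)}{h(\varepsilon)}
=\frac{L(\varepsilon\cos\psi)-L(\varepsilon)}{\varepsilon}>0 .
$$

Consequently, for $f>0$,

$$
\partial_\varepsilon N>0,\qquad N(f;0)=-\cot f. \tag{4.4}
$$

**Theorem 1.** *Let $p$ lie on a timelike geodesic with $A>0$.*

*(i) If no turning point lies strictly to the future of $p$, then $p$ has no future conjugate point.*

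*(ii) If $p$ is a turning point of a bound orbit, its first conjugate point is the next turning point.*

*(iii) Otherwise, let the next turning point have $w=\varepsilon$ and lie at phase distance $f_1\in(0,\pi)$ from $p$. The first conjugate point lies at phase distance $f_2\in(0,\pi)$ beyond that turning point, where $f_2$ is the unique solution of*

$$
N(f_1;\varepsilon)+N(f_2;\varepsilon)=0. \tag{4.5}
$$

*Moreover, $f_1+f_2<\pi$ at an inner turning point, and $f_1+f_2>\pi$ at an outer one.*

*Proof.* If $p$ is a turning point, the Jacobi field vanishing there is $\dot r$. Otherwise it is $\dot r\,[F-F(p)]$, which has no further zero up to and including the next turning point. This proves (i) and (ii).

In (iii), $N$ is odd, so the next zero is given by (4.5). That equation has exactly one solution, by (4.3). For $\varepsilon>0$, (4.4) gives

$$
0>-\cot f_1-\cot f_2=-\frac{\sin(f_1+f_2)}{\sin f_1\sin f_2},
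$$

so $f_1+f_2<\pi$. For $\varepsilon<0$ the inequalities are reversed. ∎

When $A=0$, the deviation equation is $\ddot\eta+\eta/h(0)^2=0$, and conjugate points are separated by proper time $\pi h(0)$.

**Corollary 1.** *For every $Q>0$, every inextendible timelike geodesic of $\mathcal M$ contains conjugate points. For $Q\le M$, no geodesic segment lying in one exterior contains a conjugate pair.*

*Proof.* Every orbit with $A>0$ has an inner turning point, and the case $A=0$ was just treated. An exterior contains no inner turning point and spans a phase of at most $2\alpha\le\pi$. ∎

So mass dominance does not remove focusing, although it is not seen in the exterior. In the extremal exterior there are no conjugate points either, even though the tidal force is compressive near the horizon. For $Q=0$ one has $g''<0$ everywhere, and there are no conjugate points at all.

For the stringy metric, (3.4) gives $F$ in closed form:

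$$
F=\begin{cases}
\dfrac1{A^2\omega^3}\left[\dfrac{2A-(1+A^2)\cos\omega\tau}{\sin\omega\tau}-A^2\omega\tau\right],&A<1,\\[3mm]
\dfrac{\tau^4+6\tau^2-3}{12\tau},&A=1,\\[3mm]
\dfrac1{A^2\omega^3}\left[\dfrac{2A-(1+A^2)\cosh\omega\tau}{\sinh\omega\tau}+A^2\omega\tau\right],&A>1.
\end{cases} \tag{4.6}
$$

Each line is checked by differentiation. Two events other than turning points are conjugate exactly when their values of $F$ agree.

For $A=1$ we recover the deviation solution of [6]. In that case the events $-\tau_1<0<\tau_2$ are conjugate exactly when

$$
\tau_1\tau_2\,(\tau_1^2-\tau_1\tau_2+\tau_2^2+6)=3 .
$$

In our units this condition is independent of $Q/M$.

## V. Longest Geodesics and the Cut Locus

For a timelike geodesic with $\gamma(0)=p$, the cut time is

$$
\tau_{\rm cut}=\sup\{\tau:\ d(p,\gamma(\tau))=\tau\}.
$$

Suppose a future-directed light ray from $p$ ends on a singularity. We call the ray that leaves this singularity at the same value of $t$ an *echo* of $p$. An event in an ingoing chart has the echo $u=v(p)$. An event in $B$ has a second echo, the mirror image of the first.

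The events with no echo are those of $W$, those of its boundary, and, for $k=0$, those of the past horizons of the exteriors.

**Theorem 2.** *Let $\gamma$ be any future-directed timelike geodesic of $\mathcal M$ with $\gamma(0)=p$.*

***Case I: $p$ has an echo.*** *Then $\tau_{\rm cut}$ is the first time at which $\gamma$ meets an echo of $p$, and is infinite if it meets none. For every $\tau>\tau_{\rm cut}$, $d(p,\gamma(\tau))=\infty$.*

***Case II: $p\in W$.*** *An unbound geodesic has $\tau_{\rm cut}=\infty$. A bound geodesic with $E\ne0$ is maximal exactly until it first returns to the axis of $p$. The axis is maximal exactly until its first conjugate point $c$. The cut locus of $p$ is the part of the axis in the next block $B$ from $c$ onward. Each of its points other than $c$ is reached by exactly two maximal geodesics.*

***Case III: $p$ is any other event.*** *Then $\tau_{\rm cut}$ is the time at which the phase has advanced by $\pi$, and is infinite if this never happens. For every $\tau>\tau_{\rm cut}$, $d(p,\gamma(\tau))=\infty$.*

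*In Case I with $E>0$, suppose $\gamma$ starts at phase $\varphi_0$ and meets an echo. Its cut point is at the unique phase $\varphi_e$ with $u(\varphi_e)=v(\varphi_0)$, that is,*

$$
\int_{\varphi_0}^{0}\frac{h(A\cos\varphi)\,d\varphi}{E-A\sin\varphi}
+\int_0^{\varphi_e}\frac{h(A\cos\varphi)\,d\varphi}{E+A\sin\varphi}=2z(A). \tag{5.1}
$$

We prove three lemmas and then treat the cases in turn.

### A. The echo arrives before focusing

**Lemma 1.** *Let $E>0$ and $A>0$. Let $p$ lie in the ingoing chart at phase $\varphi_0$, and suppose it has a first conjugate point, at phase $\varphi_c$. Then $\varphi_e<\varphi_c$.*

*Proof.* For $k\ge0$, Theorem 1 gives $\varphi_c>-\alpha$. If $\varphi_c\ge\pi+\alpha$, the claim is immediate. In all remaining situations

$$
H(\varphi_0)=u(\varphi_c)-v(\varphi_0)
$$

is defined, and we must show that $H>0$. We choose $t=0$ at the turning point $\varphi=0$, so that $v(-\varphi)=-u(\varphi)$.

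*Step 1: the symmetric pair.* Let $\varphi_*(A)$ be the positive zero of $N(\,\cdot\,;A)$. The points $\pm\varphi_*$ are conjugate. By (4.3) and (4.4), $\varphi_*$ is smaller than $\pi/2$ and decreases with $A$. Hence $w_*=A\cos\varphi_*$ has positive derivative with respect to $E$, and it tends to infinity with $E$.

Let $G(w,E)$ be the value of $u$ at which the outgoing branch reaches $w$. Then $H(-\varphi_*)=2G(w_*,E)$. Along that branch $u$ increases and $w$ decreases, so $\partial_wG<0$.

Now vary $E$, keeping the turning point at $t=0$. This variation is symmetric under $(t,\tau)\to(-t,-\tau)$. Its Jacobi field is therefore even, hence a multiple of $\dot rF$, and so it vanishes at $\varphi_*$.

At fixed $w$ the displacement is $(\partial_EG)\,\xi$, whose normal component is $-\dot r\,\partial_EG$. It follows that $\partial_EG=0$ at $w=w_*$. Therefore

$$
\frac{d}{dE}\,G(w_*(E),E)=\partial_wG\,\frac{dw_*}{dE}<0. \tag{5.2}
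$$

For large $E$ the point $\varphi_*$ lies in $C$ and has $t>0$. There $G(w_*,E)>-z(w_*)$, and $z(w_*)\to0$ as $E\to\infty$. A strictly decreasing function with a nonnegative limit is positive. Thus

$$
H(-\varphi_*)>0 \tag{5.3}
$$

for every allowed energy.

*Step 2: moving the pair along the geodesic.* The phase $\varphi_c$ is a continuous increasing function of $\varphi_0$. Write $w_0,w_c$ for the corresponding values of $w$. Away from turning points, (4.3) and (4.5) give

$$
\frac{h(w_c)\,d\varphi_c}{\sin^2\varphi_c}=\frac{h(w_0)\,d\varphi_0}{\sin^2\varphi_0}.
$$

Together with (3.3), this yields

$$
\frac{dH}{d\varphi_0}=\frac{h(w_0)}{\sin^2\varphi_0}\Big[\Lambda(\sin\varphi_c)-\Lambda(-\sin\varphi_0)\Big],
\qquad \Lambda(s)=\frac{s^2}{E+As}. \tag{5.4}
$$

The two arguments of $\Lambda$ have the same sign, and both satisfy $E+As>0$. In this range

$$
\Lambda'(s)=\frac{s(2E+As)}{(E+As)^2}
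$$

has the sign of $s$. Hence $dH/d\varphi_0$ has the sign of

$$
\sin f_2-\sin f_1=2\cos\frac{f_1+f_2}{2}\,\sin\frac{f_2-f_1}{2}.
$$

By Theorem 1, this is the sign of $f_2-f_1$ for a pair around an inner turning point. For a pair around an outer one it is the sign of $f_1-f_2$. As $\varphi_0$ increases, $f_1$ decreases and $f_2$ increases.

Among pairs around an inner turning point, $H$ is therefore smallest at the symmetric pair, and is positive by (5.3). This completes the proof for unbound orbits. For bound orbits, continuity gives $H>0$ on $[-\pi,0]$.

*Step 3: pairs around an outer turning point.* Suppose first that $k<0$. On $[0,\pi]$ the function $H$ increases and then decreases. Its end values $H(0)$ and $H(\pi)=H(-\pi)$ are positive, so $H>0$ throughout.

For $k\ge0$ two intervals remain.

- If $-\pi-\alpha<\varphi_0<-\pi$, then $f_1<\pi/2$, and so $f_2>f_1$. Thus $H$ decreases on this interval, and $H>H(-\pi)>0$.
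- If $0<\varphi_0<\alpha$ and $\varphi_c<\pi+\alpha$, then $f_2<\pi/2<f_1$ for all starting phases in $(0,\varphi_0]$. Thus $H$ increases there, and $H>H(0)>0$. ∎

### B. Geodesics leaving the white hole

Let $p\in W$. A bound geodesic from $p$ with $E>0$ passes through the right exterior and then crosses $B$. In $B$ its Killing time runs monotonically over all real values, so it meets the axis there exactly once. This is its first return to the axis.

**Lemma 2.** *The return point lies strictly before the first conjugate point of that geodesic, and strictly after $c$ on the axis. Different positive energies have different return points.*

*Proof.* Put $w_1=w(p)$ and fix $w_2\in(-\sqrt k,\sqrt k)$. For $\sqrt k\le A<1$ define

$$
f_i=\arccos(-w_i/A),\qquad S(A)=N(f_1;-A)+N(f_2;-A).
$$

The point at $w_2$ in $B$ lies before the first conjugate point when $S<0$, and after it when $S>0$.

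Let $\theta(E)$ be the Killing time of this point, measured from the axis, so that $\theta(0)=0$. By (4.1), the Jacobi field obtained by varying $E$ at $p$ is $\dot r\,[F-F(p)]$. At $w_2$ it also equals $-\dot r\,d\theta/dE$. Hence

$$
\frac{d\theta}{dE}=-\frac{h(-A)}{A^2}\,S(A). \tag{5.5}
$$

We claim that $dS/dA<0$ wherever $S=0$. Since $df_i/dA=\cot f_i/A$,

$$
\frac{dS}{dA}=-\sum_{i=1}^2\partial_\varepsilon N(f_i;-A)
+\frac{1}{A\,h(-A)}\sum_{i=1}^2\frac{h(w_i)\cot f_i}{\sin^2f_i}. \tag{5.6}
$$

The first term is negative by (4.4). For the second, integration by parts in (4.2) gives

$$
h(-A)\,N(f_i;-A)=-h(w_i)\cot f_i+A\int_0^{f_i}\cos\psi\;h'(-A\cos\psi)\,d\psi .
$$

The integral is negative. For $f_i\le\pi/2$ this follows from $h'<0$. For larger $f_i$, pair $\psi$ with $\pi-\psi$ and use that $|h'|$ decreases. Thus $S=0$ implies

$$
\sum_i h(w_i)\cot f_i<0 .
$$

These expressions are symmetric in the two indices, so we may assume $f_1\le f_2$. At a zero of $S$ we have $f_1+f_2>\pi$, and hence $\cot f_2<0$ and $\sin f_2\le\sin f_1$. The last sum in (5.6) then equals

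$$
\frac{\sum_i h(w_i)\cot f_i}{\sin^2f_1}
+h(w_2)\cot f_2\left(\frac1{\sin^2f_2}-\frac1{\sin^2f_1}\right)<0 .
$$

This proves the claim.

So $S$ vanishes at most once, and can only pass from positive to negative values. By (5.5), $\theta$ has at most one positive zero. If there is one, then $S<0$ at that energy and $S>0$ at $E=0$. These are the three assertions. ∎

### C. Crossing geodesics

**Lemma 3.** *Suppose two distinct timelike geodesics from $p$ meet at $q\in\mathcal D(p)$. Then some geodesic from $p$ stays weakly between them up to a point of $\mathcal R(p,q)$ that is conjugate to $p$.*

*Proof.* Put $T=U+V$ and $X=V-U$. Label the geodesics from $p$ by their initial rapidity $\chi$, increasing to the right, and write them as graphs $X_\chi(T)$. Let the two given geodesics have $\chi_1<\chi_2$. The derivative $\partial_\chi X_\chi$ is a positive multiple of the normal Jacobi field, so it is positive until the first conjugate point.

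Let $T_1$ be the supremum of those $T\le T_q$ for which all geodesics with $\chi\in[\chi_1,\chi_2]$ are defined and have no point conjugate to $p$ on $(T_p,T]$. For $T<T_1$ these geodesics lie between the two given ones. They thus stay in the compact set $\mathcal R(p,q)$ and extend through $T_1$.

Suppose none has a conjugate point at $T_1$. Compactness of $[\chi_1,\chi_2]$ then forces $T_1=T_q$. But this gives $X_{\chi_1}(T_q)<X_{\chi_2}(T_q)$, a contradiction. ∎

### D. Proof of Theorem 2

**Case I.** Assume first that $p$ is not on a horizon. We begin by showing that $\gamma$ stays in $\mathcal D(p)$ exactly until it first meets an echo.

The left-moving ray from $p$ ends on the singularity. Hence the left corner of $\mathcal R(p,q)$ lies in $\mathcal M$ exactly when $q$ comes before the echo $u=v(p)$. For $p\in B$, the right corner is controlled in the same way by the other echo.

For $p$ in $I$ or $C$, the right-moving ray ends at null infinity, at some value $V=V_\infty$. The right corner then lies in $\mathcal M$ as long as $V_q<V_\infty$. We check that this holds up to the echo.

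- If $p\in C$, the geodesic meets the echo in the outgoing chart, which lies in $V<V_\infty$.
- If $p\in I$, the ingoing chart lies in $V<V_\infty$. Either $\gamma$ never leaves $I$, or Theorem 1 gives $\varphi_c<\alpha$. In the latter case Lemma 1 gives $\varphi_e<\alpha$, so the echo is met in that chart.

By Lemma 1 and reflection, no geodesic from $p$ with $E\ne0$ and $A\ne0$ has a conjugate point in $\mathcal D(p)$. The same holds for the remaining direction, if there is one. Indeed, a conjugate point is a simple zero of $\eta$ and $\mathcal D(p)$ is open, so such a point would persist for nearby directions.

Lemma 3 now shows that each $q\in\mathcal D(p)$ is reached by at most one timelike geodesic from $p$. A maximal geodesic to $q$ exists, so it is this one. Thus $\gamma$ is maximal up to the echo, and lower semicontinuity includes the endpoint.

When $p\in B$ and $E>0$, uniqueness also prevents $\gamma$ from meeting the axis inside $\mathcal D(p)$. It therefore leaves through the left echo, and (5.1) applies here too.

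Next let $q$ be a point of $\gamma$ just beyond the echo, so that $u(q)>v(p)$. Follow the ray $v=v(p)$ to $z=\delta$, remain at rest there, and then follow the ray $u=u(q)$ to $q$. This causal curve has proper time

$$
\sqrt{g}\,\big|_{z=\delta}\,\big[u(q)-v(p)+2\delta\big],
$$

which diverges as $\delta\to0$. So $d(p,q)=\infty$. The reverse triangle inequality extends this to all later points.

If $p$ is on a horizon of the ingoing chart, the same construction gives $d=\infty$ beyond the echo. Maximality up to the echo follows by starting slightly earlier on $\gamma$, since $\varphi_e$ depends continuously on $\varphi_0$.

**Case II.** We combine reflection with the monotonicity in Lemma 2, as is done for Riemannian surfaces of revolution [17].

Let $\mathcal K$ consist of $W$, its two exteriors, the next $B$, and the horizons between them. Kruskal coordinates map $\mathcal K$ onto the whole plane. Hence every $q\in\mathcal K$ in the timelike future of $p$ lies in $\mathcal D(p)$ and is reached by a maximal geodesic.

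A maximal geodesic from $p$ cannot cross the axis at an interior point. Otherwise, reflecting its initial part would give a broken maximal curve.

If $q$ lies strictly to the right of the axis, a maximal geodesic to $q$ therefore has $E>0$ and has not yet returned. Two such arcs cannot both reach $q$. If they did, Lemma 3 would give an intermediate geodesic with a conjugate point before its return. This is excluded by Lemma 2 for bound orbits and by Theorem 1(i) for unbound ones.

Consequently every geodesic with $E\ne0$ is maximal exactly until its return. The unbound ones never return.

By Lemma 2, no return occurs at or before $c$. So the axis is maximal up to $c$, and it is not maximal beyond this conjugate point. Each later axis point in $B$ must then be the return point of a maximal geodesic with $E\ne0$. Lemma 2 shows that there is exactly one such geodesic for each sign of $E$.

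**Case III.** After reflection, the starting phase is $-\pi-\alpha$ or $\alpha$, with $\alpha=0$ at a bifurcation point. For $k=0$ we use $-\pi-\alpha$.

If $\varphi_0=-\pi-\alpha$, apply Case I to a slightly later point $p'$ of $\gamma$. As $p'\to p$ we have $v(p')\to-\infty$. For a bound orbit the cut point of $p'$ thus tends to the phase $-\alpha=\varphi_0+\pi$. For an unbound orbit there is no cut point. Lower semicontinuity gives maximality from $p$ up to the stated time, and the reverse triangle inequality gives $d=\infty$ afterwards.

If $\varphi_0=\alpha$ and $k>0$, apply Case I to a slightly earlier point $p'$. Now $v(p')\to+\infty$. Its cut point tends to the phase $\pi+\alpha$, or recedes to infinity if the orbit is unbound. Maximality follows by taking subarcs.

Just beyond the phase $\pi+\alpha$, the point $q$ lies in $B$. One whole exterior adjacent to $B$ lies in the future of $p$. A static worldline in that exterior spends infinite proper time in the past of $q$. Hence $d(p,q)=\infty$, and the same holds for all later points. ∎

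### E. An example and the Reissner–Nordström spacetime

Consider the stringy naked singularity, and put $s=(Q^2/M^2-1)^{1/2}$. For the particle at rest at $w=0$,

$$
z(0)=\frac{\pi/(2s)+\ln s}{1+s^2},
$$

and the echo returns after proper time $2s\,z(0)$. In the units of (2.1), the cut time and the first conjugate time are

$$
\tau_{\rm cut}=\frac{M}{2\lambda Q}\,(\pi+2s\ln s),\qquad 
\tau_{\rm conj}=\frac{M}{2\lambda Q}\,\pi(1+s^2). \tag{5.7}
$$

Here $\tau_{\rm cut}<\tau_{\rm conj}$ reduces to the elementary inequality $2\ln s<\pi s$. For $Q=\sqrt2\,M$, the particle stops being maximal halfway to its conjugate point.

**Corollary 2.** *Theorems 1 and 2 hold for radial timelike geodesics of the maximally extended RN spacetime, in every dimension $n+3\ge4$ and for all $M,Q>0$. Maximality is understood among all causal curves, radial or not.*

*Proof.* Projection to the $(t,r)$ surface sends causal curves to causal curves. It does not decrease proper time, and it increases that of any timelike curve with angular motion. So for events at the same angular position, the distances and maximal geodesics are those of (2.3) with $\beta=1+1/n$.

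The angular deviation equation has the positive solution $\eta=r$, generated by rotations. By Sturm separation, it contributes no conjugate points. ∎

## VI. Discussion and Conclusions

We have located the first conjugate point and the cut point of every timelike geodesic in the charged two-dimensional stringy black hole. This extends the unit-energy analysis of [6,7] to all energies and corrects its picture of focusing. Conjugate points exist for every nonzero charge. For $Q\le M$, a segment that joins a conjugate pair must leave the exterior.

For a geodesic that starts in an exterior, a black hole region or a core, the singularity ends maximality no later than focusing would. For $E\ne0$ and $A\ne0$, it does so strictly before any conjugate point. Geodesics that leave the white hole behave differently: the bound ones lose maximality to their mirror images before reaching the inner horizon. Corollary 2 carries the exterior result of [8,9] through the whole RN extension, to all charges and all dimensions.

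The inequality of Lemma 1 becomes an equality when $h$ is constant. The metric is then two-dimensional anti-de Sitter space, where timelike geodesics refocus exactly at the event where the reflected light rays meet.

These results concern the exact backgrounds, and take no account of the instability of the inner horizon. Charged test particles, and RN geodesics with angular momentum, are not covered.

## Appendix

For $ds^2=-g\,dt^2+dr^2/g$, the nonzero Christoffel symbols and the Ricci scalar are

$$
\Gamma^t_{tr}=-\Gamma^r_{rr}=\frac{g'}{2g},\qquad \Gamma^r_{tt}=\frac{gg'}{2},\qquad R=-g''.
$$

The parallel unit normal along a timelike geodesic is

$$
\nu=\frac{\dot r}{g}\,\partial_t+E\,\partial_r,\qquad \langle\xi,\nu\rangle=-\dot r .
$$

The Jacobi equation for $\eta\nu$ is $\ddot\eta-\tfrac12R\eta=0$, which is the first equation in (4.1). The curvature term is printed with the opposite sign in Eq. (4.6) of [6]. The solution given there satisfies the equation with the present sign.

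The second equation in (4.1) is the standard first integral generated by a Killing field (see [9]). Let $J$ be the variation field of a family of unit-speed geodesics. Its tangential component is constant, and its normal component is $\eta\nu$. Killing's equation gives

$$
\delta E=-\langle\nabla_J\xi,\dot\gamma\rangle-\langle\xi,\nabla_{\dot\gamma}J\rangle
=\langle\nabla_{\dot\gamma}\xi,J\rangle-\langle\xi,\nabla_{\dot\gamma}J\rangle
=-\ddot r\,\eta+\dot r\,\dot\eta .
$$
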